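\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\def\E{\mathbb E}\def\R{\mathbb R}\def\F{\mathbb F}\def\G{\mathbb G}
\def\B{\mathbb B}\def\LL{\mathbb L}\def\fF{\mathfrak F}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cD{\mathcal D}
\def\cF{\mathcal F}\def\cG{\mathcal G}\def\cH{\mathcal H}\def\cK{\mathcal K}
\def\cT{\mathcal T}\def\cV{\mathcal V}
\def\tr{\operatorname{tr}}
\def\step#1{\medskip\noindent{\bf Step #1.}\ }

\begin{document}

\title{\bf Limits of Backward Stochastic Differential Equations\\ with Varying Filtration}
\author{Claude}
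\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how the solution of a Lipschitz backward stochastic differential equation depends on the filtration, with no martingale representation property assumed in the limit. When the filtration converges, the possible limits of the solutions are exactly the solutions of a measure-valued equation. In this equation the martingale integrand is replaced by a probability measure centered at it, whose covariance is at most the density of the quadratic variation of the orthogonal martingale. Every such limit is attained along Brownian filtrations. We deduce a necessary and sufficient condition for stability, and sharp bounds on all limits in one dimension. We also show that the martingale representation property holds for a dense $G_\delta$ set of filtrations.
\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification.} Primary 60H10; Secondary 60G44, 93E20.

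\smallskip
\noindent{\bf Key Words.} Backward stochastic differential equations, transposition solution, convergence of filtrations, Young measure, martingale representation.

\section{Introduction}

Let $T>0$ and let $(\Omega,\cF,\mathbb P)$ be a complete probability space carrying a $d$-dimensional standard Brownian motion $w$. We assume that $L^2(\Omega)$ is separable and that some uniform random variable is independent of $w$. (The latter can be arranged by adding an independent variable to the information at time $T$.) We denote by $\fF$ the set of filtrations $\G=\{\cG_t\}_{t\in[0,T]}$ which satisfy the usual conditions, have $\cG_T=\cF$, and in which $w$ is a Brownian motion; by $\LL^p$ the space $L^p([0,T]\times\Omega)$, with values in any Euclidean space; by $\|\cdot\|$ the norm of $\LL^2$; by $\|\cdot\|_p$ that of $L^p(\Omega)$; and by $|\cdot|$ the Euclidean norm of vectors and matrices. We call $\G\in\fF$ \emph{Brownian} if it is generated by a $d$-dimensional Brownian motion $\beta$ such that $w=\int H\,d\beta$ for a predictable orthogonal matrix $H$. In that case $w$ has the martingale representation property in $\G$. We write $\F^k\to\F$ if
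\begin{equation}\label{top}
\E[\xi\,|\,\cF^k_\cdot]\to\E[\xi\,|\,\cF_\cdot]\quad\text{in }\LL^2,\qquad\forall\,\xi\in L^2(\Omega).
\end{equation}
This is implied by the weak convergence of filtrations of \cite{Ho,CMS}; see also Remark \ref{rtop}.

We study the dependence on the filtration of the backward stochastic differential equation (BSDE)
\begin{equation}\label{bsde}
dy(t)=f(t,y(t),Y(t))\,dt+Y(t)\,dw(t)\quad\text{in }[0,T],\qquad y(T)=y_T .
\end{equation}
Here $y_T\in L^2(\Omega;\R^n)$, and $f:[0,T]\times\Omega\times\R^n\times\R^{n\times d}\to\R^n$ is measurable and satisfies
\begin{equation}\label{lip}
f(\cdot,0,0)\in\LL^2,\qquad |f(t,u,z)-f(t,u',z')|\le K(|u-u'|+|z-z'|).
\end{equation}
We fix a reference filtration $\F=\{\cF_t\}\in\fF$ for which $f$ is predictable.

In a Brownian filtration, \eqref{bsde} has a unique strong solution \cite{PP}. General filtrations were treated in \cite{KH,LLQ,LZ}. L\"u and Zhang \cite{LZ} define the \emph{transposition solution} in $\G$ by the identity
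$$
\E\langle x(T),y_T\rangle-\E\langle x(t),y(t)\rangle
=\E\int_t^T\big(\langle x,f(s,y,Y)\rangle+\langle a,y\rangle+\langle b,Y\rangle\big)ds,
$$
required for all $t$ and all square integrable $\G$-adapted test processes $dx=a\,ds+b\,dw$. They show that it exists, is unique, and agrees with the solution of El Karoui and Huang \cite{KH}. The latter adds to \eqref{bsde} a term $dQ$, where $Q$ is a square integrable martingale orthogonal to $w$ with $Q(0)=0$. We denote this solution by $(y^\G,Y^\G,Q^\G)$. The identity makes sense when $f$ is not $\G$-adapted, and then amounts to using the generator $\E[f(t,u,z)\,|\,\cG_t]$.

The filtration is part of the data, and it is rarely known exactly. So well-posedness should include the continuity of $\G\mapsto y^\G$. For generators that do not involve $Y$, stability was proved in \cite{CMM,AK}. Jacod, M\'el\'eard and Protter \cite{JMP} studied the convergence of the integrands in the linear problem. Briand, Delyon and M\'emin \cite{BDM} proved stability for Lipschitz generators when the limit filtration is that of $w$. The most general theorems we know are those of Papapantoleon, Possama\"\i\ and Saplaouras \cite{PPS1,PPS2}, who allow the driving martingales to vary and to jump. The theorems of \cite{BDM,PPS1,PPS2} assume the representation property in the limit, so that $Q^\F=0$. This excludes the case for which the theory of \cite{KH,LZ} was built.

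Our starting point is that stability can fail in this case, for the following reason. An integral $\int\eta^k dw$ with a rapidly oscillating integrand imitates a Brownian motion independent of $w$ (cf.\ \cite{Ro}). A nearby filtration can therefore absorb a part of $Q$ into the $dw$-integral, and a nonlinear generator detects the resulting oscillations of $Y$. To describe them, let
$$
\Gamma_Q(t)=\frac{d[Q]_t}{dt}\in\R^{n\times n}
$$
be the almost everywhere derivative of the quadratic variation of $Q$, in a predictable version. Jumps do not contribute to $\Gamma_Q$. Let $\cV$ be the set of probability measures $\pi$ on $\R^{n\times d}$ with
$$
\int\eta\,\pi(d\eta)=0,\qquad\int\eta\eta^\top\pi(d\eta)\le I_n .
$$
It is convex, and compact for the Wasserstein distance $W_1$.

\begin{definition}\label{def}
Let $y$ be c\`adl\`ag and $\F$-adapted, let $Y$ be $\F$-predictable, both in $\LL^2$, and let $Q$ be a square integrable $\F$-martingale orthogonal to $w$ with $Q(0)=0$. We call $(y,Y,Q)$ a measure-valued solution of \eqref{bsde} if, for some $\F$-predictable $\cV$-valued process $\pi$,
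\begin{equation}\label{mv}
dy=\Big(\int f\big(t,y,Y+\Gamma_Q^{1/2}\eta\big)\,\pi_t(d\eta)\Big)dt+Y\,dw+dQ,\qquad y(T)=y_T .
\end{equation}
\end{definition}

The transposition solution corresponds to $\pi=\delta_0$. Our main result, Theorem \ref{main}, states that \emph{the limits in $\LL^2$ of $y^{\F^k}$, over all sequences $\F^k\to\F$, are exactly the measure-valued solutions, and each of them is a limit of strong solutions in Brownian filtrations}. We also prove the following.
\begin{itemize}
\item The map $\G\mapsto y^\G$ is continuous at $\F$ if and only if $\eta\mapsto f(t,y,Y+\Gamma_Q^{1/2}\eta)$ is affine along the solution in $\F$ (Theorem \ref{crit}).
\item For $n=1$, every sequence of solutions is asymptotically enclosed between the solutions of two explicit BSDEs, and both bounds are attained (Theorem \ref{comp}).
\item The filtrations in which $w$ has the representation property form a dense $G_\delta$ subset of $\fF$ (Theorem \ref{generic}).
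\end{itemize}
We keep the Brownian motion $w$ fixed, and we do not treat generators that depend on jumps. For $n\ge2$ we describe the strong limits only.

The form of the main theorem is modelled on the characterization of gradient Young measures in \cite{KP}. Young measures were used for BSDEs in \cite{BR}, to construct weak solutions when the generator is affine in $Y$. Related density phenomena appear in \cite{Em} for pairs of Brownian motions, in \cite{Ts} for filtrations without a prescribed Brownian motion, and in \cite{Do,KrP} for complete markets. One step of our construction hides information in the signs of Brownian excursions, which is a classical device \cite{IM,Pr}.

Section 2 gathers auxiliary results. Section 3 identifies the oscillations of the integrand for linear equations and proves the genericity theorem. Section 4 treats the semilinear equation, and Section 5 contains the one-dimensional bounds.

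\section{Preliminaries}

Identities between $\sigma$-fields are understood up to null sets. In Sections 2 and 3 we also use filtrations on an extension of the probability space. They always satisfy the usual conditions, and $w$ is a Brownian motion in them.

For $g\in\LL^2$, let $g^\G$ be its orthogonal projection onto the $\G$-predictable processes, so that $g^\G(t)=\E[g(t)|\cG_t]$ for a.e.\ $t$. For $\xi\in L^2(\Omega;\R^n)$, we write $S_\G(\xi,g)=(y,Y,Q)$ for the solution of the linear equation, given by the Kunita--Watanabe decomposition:
\begin{equation}\label{lin}
y(t)=\E\Big[\xi-\int_t^Tg\,ds\,\Big|\,\cG_t\Big],\qquad dy=g^\G dt+Y\,dw+dQ .
\end{equation}
The second component of $S_\G(\xi,0)$ is denoted by $D_\G\xi$. Then $\|D_\G\xi\|\le\|\xi-\E\xi\|_2$, and in \eqref{lin} we have $Y=D_\G(\xi-\int_0^Tg^\G ds)$. Equation \eqref{bsde} in $\G$ reads $(y,Y,Q)=S_\G(y_T,f(\cdot,y,Y))$.

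We shall use the decomposition
\begin{equation}\label{dec}
Q=Q^a+Q^s,\qquad Q^a\text{ continuous},\quad\langle Q^a\rangle=\int_0^\cdot\Gamma_Q\,dt,\quad\Gamma_{Q^s}=0,
\end{equation}
into martingales orthogonal to $w$. To obtain it, let $Q^c$ be the continuous part of $Q$, let $\theta$ be a predictable density of $dt$ with respect to $dt+d\tr\langle Q^c\rangle$, and put $Q^a=\int1_{\{\theta>0\}}dQ^c$.

\begin{lemma}\label{wp}
Let $\G\in\fF$. Let $h(t,u,z,\Lambda)$ be measurable and $K$-Lipschitz in each of $u$, $z$ and $\Lambda\in\R^{n\times n}$, with $h(\cdot,0,0,0)\in\LL^2$. Then the equation $(y,Y,Q)=S_\G(y_T,h(\cdot,y,Y,\Gamma_Q^{1/2}))$ has a unique solution. If $(x,X,P)=S_\G(\xi,h(\cdot,x,X,\Gamma_P^{1/2})+r)$, then
$$
\sup_t\|y(t)-x(t)\|_2+\|Y-X\|\le C(K,T)\big(\|y_T-\xi\|_2+\|r\|\big).
$$
\end{lemma}

\begin{proof}
For \eqref{lin} and $\lambda>0$, It\^o's formula gives
$$
\E\int_0^Te^{\lambda t}\Big[\Big(\frac\lambda2|y|^2+|Y|^2\Big)dt+d\tr[Q]\Big]
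\le e^{\lambda T}\|\xi\|_2^2+\frac2\lambda\,\E\int_0^Te^{\lambda t}|g|^2dt .
$$
For two martingales $Q_1,Q_2$, the derivative of the joint bracket is positive semidefinite. Hence there are matrices $A_i$ with $\Gamma_{Q_i}=A_iA_i^\top$ and $\tr\Gamma_{Q_1-Q_2}=|A_1-A_2|^2$. The Araki--Yamagami inequality \cite{AY} states that $|(A_1A_1^\top)^{1/2}-(A_2A_2^\top)^{1/2}|\le\sqrt2\,|A_1-A_2|$. Therefore
$$
|\Gamma_{Q_1}^{1/2}-\Gamma_{Q_2}^{1/2}|^2\,dt\le2\,d\tr[Q_1-Q_2].
$$
For large $\lambda$ the equation is thus a fixed point problem for a contraction, in the norm given by $\E\int e^{\lambda t}[(|y|^2+|Y|^2)dt+d\tr[Q]]$. This gives the solution and the estimate in that norm. The bound on $\sup_t\|y(t)-x(t)\|_2$ then follows from \eqref{lin}.
\end{proof}

Taking $x=0$ shows that $\|y^\G\|+\|Y^\G\|$ is bounded uniformly in $\G$. The next lemma says that errors which only oscillate have no effect.

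\begin{lemma}\label{osc}
Let $\G^k\in\fF$, let $f^k$ satisfy \eqref{lip} with the same $K$, and let $y^k$ solve \eqref{bsde} in $\G^k$ with generator $f^k$. Let $(x^k,X^k,\cdot)=S_{\G^k}(y_T,g^k)$ and $r^k=f^k(\cdot,x^k,X^k)-g^k$. If $r^k$ is bounded in $\LL^2$ and $\|\int_0^tr^kds\|_2\to0$ for each $t$, then $\sup_t\|y^k(t)-x^k(t)\|_2\to0$.
\end{lemma}

\begin{proof}
Let $(\rho^k,P^k,\cdot)=S_{\G^k}(0,r^k)$. Since $\|\int_s^tr^k\|_2\le|t-s|^{1/2}\|r^k\|$, the assumed convergence is uniform in $t$. So $\sup_t\|\rho^k(t)\|_2\to0$ by \eqref{lin}. It\^o's formula gives $\|P^k\|^2\le2\|\rho^k\|\|r^k\|\to0$. The pair $(x^k+\rho^k,X^k+P^k)$ solves the linear equation with source $f^k(\cdot,x^k,X^k)$. It therefore solves the equation of $y^k$ up to an error of norm at most $K(\|\rho^k\|+\|P^k\|)$, and Lemma \ref{wp} applies.
\end{proof}

Put $\cT=\{t\in(0,T):\cF_{t-}=\cF_t\}$. By separability, its complement in $[0,T]$ is countable.

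\begin{lemma}\label{linconv}
Let $\F^k\to\F$ in $\fF$, and let $g\in\LL^2$ be $\F$-predictable. Put $(x^k,X^k,\cdot)=S_{\F^k}(\xi,g)$, $(y,Y,Q)=S_\F(\xi,g)$ and $\zeta=\xi-\int_0^Tg\,ds$. Then $x^k(t)\to y(t)$ in $L^2(\Omega)$ for all $t\in\cT$, $\|x^k-y\|\to0$, and $\|X^k-D_{\F^k}\zeta\|\to0$. Moreover, the variables $\int_0^T(|x^k|^2+|X^k|^2)dt$ are uniformly integrable.
\end{lemma}

\begin{proof}
Let $M^k,M$ be the martingales of a fixed square integrable variable in $\F^k,\F$. Every subsequence has a further one along which $M^k(s)\to M(s)$ in $L^2$ for a.e.\ $s$. For two such times $s<t<u$,
$$
\|M^k(t)-M^k(s)\|_2\le\|M^k(u)-M^k(s)\|_2\to\|M(u)-M(s)\|_2 .
$$
Letting $s,u\to t\in\cT$ gives $M^k(t)\to M(t)$. By \eqref{lin} and dominated convergence we obtain the claims on $x^k$, and also $g^{\F^k}\to g$ in $\LL^2$, which gives the claim on $X^k$. For uniform integrability, split $\zeta$ into a bounded part $\zeta'$ and a part that is small in $L^2$. The Burkholder--Davis--Gundy (BDG) inequality bounds $\int|D_{\F^k}\zeta'|^2dt$ in $L^2(\Omega)$.
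\end{proof}

For a partition $a=t_0<\dots<t_m=b$ with mesh $\delta$, we write $\Delta_j$ for the increment over $I_j=(t_j,t_{j+1}]$, and $\delta_j=|I_j|$. The point of the next lemma is that its bounds are uniform in the filtration.

\begin{lemma}\label{disc}
Let $L=\int H\,dw$, where $H$ is a $\G$-predictable row vector with $|H|\le R$.

{\rm(i)} Let $x=x(0)+\int_0^\cdot g\,ds+M$ be real-valued, where $M$ is a square integrable $\G$-martingale with $M(0)=0$ and $d\langle M,w\rangle=X\,dt$. Then
$$
\E\Big|\sum_j\Delta_jx\,\Delta_jL-\int_a^b\langle X,H\rangle ds\Big|\le C(T)R\,\delta^{1/4}\big(\|g\|+\|M(T)\|_2\big).
$$

{\rm(ii)} Let $N=\int_0^\cdot g\,ds+N'$, where $g\in\LL^2$ and $N'$ is a real square integrable $\F$-martingale with $\Gamma_{N'}=0$. Then $\E\sum_j|\Delta_jN||\Delta_jL|\le R\,\varepsilon(\delta)$, where $\varepsilon(\delta)\to0$ as $\delta\to0$ and $\varepsilon$ depends only on $N$.
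\end{lemma}

\begin{proof}
(i) Put $o=\max_j\sup_{s\in I_j}|L(s)-L(t_j)|$. By BDG, $\E o^4\le CR^4\sum\delta_j^2\le CR^4\delta$. The drift contributes at most $\E(o\int|g|ds)$. Integration by parts gives
$$
\Delta_jM\Delta_jL-\int_{I_j}\langle X,H\rangle ds=\int_{I_j}(M(s-)-M(t_j))\,dL+\int_{I_j}(L(s)-L(t_j))\,dM .
$$
The sum over $j$ of the first terms on the right has $L^2$ norm at most $R\delta^{1/2}\|M(T)\|_2$. By Davis' inequality, the sum of the second terms has $L^1$ norm at most $C\|o\|_2\|M(T)\|_2$.

(ii) For $\lambda>0$ we have $|\Delta_jL|\le\lambda R\delta_j^{1/2}+|\Delta_jL|^2/(\lambda R\delta_j^{1/2})$. Since $\E|\Delta_jL|^4\le CR^4\delta_j^2$, the Cauchy--Schwarz inequality gives
$$
\E\sum_j|\Delta_jN||\Delta_jL|\le\lambda R\,\E\sum_j\delta_j^{1/2}|\Delta_jN|+C_NR/\lambda .
$$
It suffices to show that the expectation on the right tends to zero with $\delta$. This is clear for the drift. For $N'$, Davis' inequality bounds it by $C\,\E\int_a^b\chi^{1/2}ds$, where $\chi=\Delta_j[N']/\delta_j$ on $I_j$. Now $\chi\to\Gamma_{N'}=0$ a.e.\ along any sequence of partitions with vanishing mesh, and $\chi^{1/2}$ is bounded in $\LL^2$.
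\end{proof}

The following coupling turns an independent Gaussian variable into a stochastic integral plus an independent remainder.

\begin{lemma}\label{couple}
Let $\pi\in\cV$ and $\varepsilon>0$. Let $v$ be a $d$-dimensional Brownian motion on $[0,\delta]$, let $b$ have law $N(0,\delta I_n)$, and let $U$ be uniform, the three being independent. For every large $N=2^l$ there are Borel functions $\eta_1,\dots,\eta_N,G$ of $(v,b,U)$ with the following properties. Each $\eta_i$ has law $\pi$; $G$ is centered and square integrable; $v,\eta_1,\dots,\eta_N,G$ are independent; and
$$
\E\Big|b-\sum_{i=1}^N\eta_i\,\Delta_iv-G\Big|^2\le\varepsilon\delta,\qquad\text{where }\Delta_iv=v\Big(\frac{i\delta}N\Big)-v\Big(\frac{(i-1)\delta}N\Big).
$$
\end{lemma}

\begin{proof}
By scaling, take $\delta=1$. On another space take independent $v$, $\eta_i\sim\pi$ and $G\sim N(0,I_n-\int\eta\eta^\top d\pi)$, and put $Z_N=\sum\eta_i\Delta_iv+G$. Almost surely, $\sum\Delta_iv\Delta_iv^\top\to I_d$ and $\max|\Delta_iv|\to0$. For such a path $v$, the conditional covariance of $Z_N$ tends to $I_n$. Lindeberg's condition holds as well, because
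$$
\sum_i\int|\eta\Delta_iv|^21_{\{|\eta\Delta_iv|>c\}}d\pi\le\sum_i|\Delta_iv|^2\int|\eta|^21_{\{|\eta|\max|\Delta_iv|>c\}}d\pi\to0 .
$$
Hence $\kappa_N=W_2^2(\mathrm{Law}(Z_N|v),N(0,I_n))\to0$ a.s. The bound $\kappa_N\le2n\sum|\Delta_iv|^2+4n$ gives uniform integrability, so $\E\kappa_N\to0$.

Choose optimal couplings measurably in $v$ \cite[Corollary 5.22]{Vi}. After an extension, this gives $b'\sim N(0,I_n)$, independent of $v$, with $\E|b'-Z_N|^2=\E\kappa_N$. Since $(v,b')$ and $(v,b)$ have the same law, the transfer theorem \cite[Theorem 6.10]{Ka} reproduces the joint law of $(v,b',\eta_1,\dots,\eta_N,G)$ by functions of $(v,b,U)$.
\end{proof}

We finally record three known facts.

\smallskip\noindent{\bf(F1)} (Rokhlin; see \cite{ES}.) Let $\cC\subset\cK$ be $\sigma$-fields with $L^2(\cK)$ separable. If some $\cK$-measurable uniform variable is independent of $\cC$, then $\cK=\cC\vee\sigma(R)$ for a uniform variable $R$ independent of $\cC$.

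\smallskip\noindent{\bf(F2)} (\cite{IM,Pr}.) Let $v$ be a real Brownian motion on $[0,\tau]$ and $R$ an independent uniform variable. There is a Brownian motion $b$ with $\sigma(b)=\sigma(v,R)$ and $v=\int\operatorname{sgn}(b)\,db$. It is obtained by enumerating the infinitely many excursions of $v(t)-\min_{s\le t}v(s)$ and giving them signs according to the binary digits of $R$.

\smallskip\noindent{\bf(F3)} (\cite[Chapter 6]{Pe}.) A sequence $z^i$ of functions on an interval \emph{generates} a measurable family of probability measures $\nu_s$ if $\psi(z^i)\to\int\psi\,d\nu_\cdot$ weakly$^*$ in $L^\infty$ for all $\psi\in C_c$. Every sequence bounded in $L^2$ has a subsequence that generates such a family. Let $z^i$ generate $\nu$, and let $\psi(s,z)$ be measurable in $s$ and continuous in $z$. If $\psi(\cdot,z^i)$ is uniformly integrable, then $\int\psi(s,z^i(s))ds\to\iint\psi\,d\nu_s\,ds$. If $\psi\ge0$, then the lower limit is at least $\iint\psi\,d\nu_s\,ds$.

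\section{Oscillations of the integrand for linear BSDEs}

By a \emph{test function} we mean a measurable $\varphi:[0,T]\times\Omega\times\R^{n\times d}\to\R$ which is uniformly Lipschitz in the last variable, with $\varphi(\cdot,0)\in\LL^2$. We put
$$
\varphi^+(s,z,\Gamma)=\max_{\pi\in\cV}\int\varphi(s,z+\Gamma^{1/2}\eta)\,\pi(d\eta).
$$
The first theorem restricts the oscillations that can occur.

\begin{theorem}\label{nec}
Let $(x^k,X^k,\cdot)=S_{\G^k}(\xi,g^k)$ with $g^k$ bounded in $\LL^2$. Let $(y,Y,Q)=S_\F(\xi,g)$ and $\Gamma=\Gamma_Q$. Assume that $x^k(t)\to y(t)$ in $L^2(\Omega)$ for all $t$ in a dense set $\cD\subset[0,T]$. Then, for every test function $\varphi$ and all $0\le a<b\le T$,
\begin{equation}\label{necc}
\E\Big(\int_a^b\big[\varphi(s,X^k)-\varphi^+(s,Y,\Gamma)\big]ds\Big)^+\to0 .
\end{equation}
\end{theorem}

\begin{proof}
We may take $\cD$ countable. The integrands in \eqref{necc} are bounded in $\LL^2$, so it is enough to treat $a,b\in\cD$. We use partitions of $[a,b]$ with points in $\cD$. We write $A\approx A'$ if $\limsup_k\E|A-A'|$ tends to zero with the mesh.

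\step1 Lemma \ref{disc}(i), applied in $\G^k$ and in $\F$ with constant $H$, gives
$$
\int_a^bX^kds\approx\sum\Delta_jx^k\Delta_jw^\top\approx\sum\Delta_jy\,\Delta_jw^\top\approx\int_a^bY\,ds .
$$
The two ends do not depend on the partition. Hence
\begin{equation}\label{mean}
\int_a^bX^kds\to\int_a^bY\,ds\quad\text{in }L^1(\Omega).
\end{equation}

\step2 Fix $p\in\R^n$ and $R>0$, and put
$$
H^k=p^\top X^k1_{\{|X^k|\le R\}},\quad L^k=\int H^kdw,\quad J_k=\int_a^b|H^k|^2ds,\quad J=\int_a^bp^\top(YY^\top+\Gamma)p\,ds .
$$
By \eqref{dec}, $p^\top y=p^\top y(0)+\mu+N$, where $\mu=p^\top(\int Y\,dw+Q^a)$ and $N$ is as in Lemma \ref{disc}(ii). The martingale $\mu$ is continuous, and its bracket over $[a,b]$ is $J$. We obtain
\begin{align*}
J_k&\approx\sum\Delta_j(p^\top x^k)\Delta_jL^k\approx\sum\Delta_j(p^\top y)\Delta_jL^k\approx\sum\Delta_j\mu\,\Delta_jL^k\\
&\le\frac12\sum(\Delta_j\mu)^2+\frac12\sum(\Delta_jL^k)^2\approx\frac12J+\frac12J_k .
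\end{align*}
The first relation is Lemma \ref{disc}(i), since $\langle p^\top X^k,H^k\rangle=|H^k|^2$. The second uses the convergence on $\cD$ and the $L^2$ bound on $\Delta_jL^k$. The third is Lemma \ref{disc}(ii). The last uses the $L^1$ convergence of the quadratic sums of $\mu$, and Lemma \ref{disc}(i) with $x=L^k$. Therefore
\begin{equation}\label{var}
\E(J_k-J)^+\to0 .
\end{equation}

\step3 The variables in \eqref{necc} are bounded in $L^2(\Omega)$. So it suffices to extract from any subsequence a further one along which they tend to zero a.s. Use \eqref{mean}, \eqref{var} with $R=2^i$, the bound $\E\int|X^k|1_{\{|X^k|>R\}}ds\le\|X^k\|^2/R$, and the Borel--Cantelli lemma. A diagonal choice gives indices $k_i$ such that $z^i=X^{k_i}1_{\{|X^{k_i}|\le2^i\}}$ satisfies, almost surely, $\int_0^T|X^{k_i}-z^i|ds\to0$ and
$$
\int_{a'}^{b'}z^ids\to\int_{a'}^{b'}Y\,ds,\qquad\limsup_i\int_{a'}^{b'}|p^\top z^i|^2ds\le\int_{a'}^{b'}p^\top(YY^\top+\Gamma)p\,ds
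$$
for all $a'<b'$ in $\cD$ and all $p\in\mathbb Q^n$.

Fix such an $\omega$. Then $z^i$ is bounded in $L^2(a,b)$. Take a subsequence that realizes the upper limit of $\int_a^b\varphi(s,z^i)ds$ and generates a family $\nu_s$. By (F3) and Lebesgue differentiation, for a.e.\ $s$,
$$
\int z\,\nu_s(dz)=Y(s),\qquad\int zz^\top\nu_s(dz)\le Y(s)Y(s)^\top+\Gamma(s).
$$
Thus $\int(z-Y)(z-Y)^\top d\nu_s\le\Gamma$, and the columns of $z-Y$ lie $\nu_s$-a.e.\ in the range of $\Gamma$. Let $\dagger$ denote the pseudo-inverse. The law $\pi$ of $\eta=(\Gamma^{1/2})^\dagger(z-Y)$ under $\nu_s$ belongs to $\cV$, and $z=Y+\Gamma^{1/2}\eta$. Hence $\int\varphi\,d\nu_s\le\varphi^+(s,Y,\Gamma)$. By (F3), the upper limit of $\int_a^b\varphi(s,X^{k_i})ds$ is at most $\int_a^b\varphi^+(s,Y,\Gamma)ds$, as required.
\end{proof}

The second theorem shows that there is no other restriction.

\begin{theorem}\label{suf}
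Let $\zeta\in L^2(\Omega;\R^n)$, $(y,Y,Q)=S_\F(\zeta,0)$ and $\Gamma=\Gamma_Q$. Let $\pi$ be an $\F$-predictable $\cV$-valued process. Then there are Brownian filtrations $\F^k\in\fF$ with $\F^k\to\F$ such that, for every test function $\varphi$ and every $t$,
\begin{equation}\label{sufc}
\int_0^t\varphi(s,D_{\F^k}\zeta)\,ds\to\int_0^t\!\!\int\varphi(s,Y+\Gamma^{1/2}\eta)\,\pi_s(d\eta)\,ds\quad\text{in }L^1(\Omega).
\end{equation}
\end{theorem}

\begin{proof}
We first create the oscillations on an extension of the space (Steps 1--3). We then make the filtrations Brownian (Step 4) and bring them back to $(\Omega,\cF)$ (Step 5).

\step1 Extend the space by an $n$-dimensional Brownian motion $B'$ and uniform variables $U_j,U_j'$ ($j\ge1$), independent of each other and of $\cF$. Let $\widetilde\F$ be the usual augmentation of $\cF_t\vee\sigma(B'(s),s\le t)$. Every $\F$-martingale is an $\widetilde\F$-martingale. Let $\Pi$ be the orthogonal projection onto the range of $\Gamma$, and put
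$$
B=\int(\Gamma^{1/2})^\dagger dQ^a+\int(I_n-\Pi)\,dB' .
$$
By L\'evy's theorem $(w,B)$ is an $\widetilde\F$-Brownian motion. Moreover $Q^a=\int\Gamma^{1/2}dB$.

For each $k\ge2$ choose $m=m_k\to\infty$, and put $\delta=T/m$, $t_j=j\delta$. Choose them together with step processes $\pi^k$ and $\Lambda^k$ such that
$$
\E\int_0^TW_1(\pi^k_s,\pi_s)\,ds+\|\Lambda^k-\Gamma^{1/2}\|\to0 .
$$
We require that their values $\pi^k_j\in\cV$ and $\Lambda^k_j$ on $I_j$ are $\cF_{t_j}$-measurable with finite range, and that $\pi^k_0=\delta_0$, $\Lambda^k_0=0$. This is the usual approximation of predictable processes by simple ones. The index $k$ is omitted from most of the objects below.

\step2 Put $\cA_j=\widetilde\cF_{t_j}\vee\sigma(U_1,\dots,U_{j-1})$ for $1\le j\le m$. For $1\le j<m$, let $v_j$ be the path $w(t_j+\cdot)-w(t_j)$ on $[0,\delta]$. The triple $(v_j,\Delta_jB,U_j)$ is independent of $\cA_j$. Apply to it the functions of Lemma \ref{couple} for the measure $\pi^k_j$, with $\varepsilon=1/k$ and one $N\ge k$ suitable for all the finitely many values. This gives $\cA_{j+1}$-measurable variables $\eta_{j,1},\dots,\eta_{j,N},G_j$.

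Let $\eta^k=\eta_{j,i}$ on the $i$-th of the $N$ equal subintervals of $I_j$, and let $\eta^k=0$ on $I_0$. Then $\|\eta^k\|^2\le nT$. Given $\cA_j$, the $\eta_{j,i}$ are independent with law $\pi_j^k$. Hence, for every bounded Lipschitz function $\psi$ and every $t$,
\begin{equation}\label{lln}
\int_0^t\psi(\eta^k)\,ds\to\int_0^t\!\!\int\psi\,d\pi_s\,ds\quad\text{in }L^1 .
\end{equation}
Indeed, the error is at most $(TN^{-1/2}+2\delta)\sup|\psi|+\mathrm{Lip}(\psi)\,\E\int W_1(\pi^k,\pi)ds$.

Let $\cH_0$ be trivial, $\cH_j=\cA_j\vee\sigma(\eta_{j,1},\dots,\eta_{j,N})$ for $1\le j<m$, and $\cH_m=\cA_m$. Given $\cA_j$, the $\eta_{j,i}$ are independent of $v_j$. The increments of $w$ after $t_{j+1}$ are independent of $\cA_{j+1}$. So all increments of $w$ after $t_j$ are independent of $\cH_j$. Consequently $w$ is a Brownian motion in the filtration $\G^k$ defined by
$$
\cG^k_t=\cH_j\vee\sigma(w(s),s\le t)\quad(t_j\le t<t_{j+1}),\qquad\cG_T^k=\cH_m ,
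$$
and $\eta^k$ is $\G^k$-predictable.

Let $\xi\in L^2(\cF)$ and $t\in\cT$, and let $j=j(k)$ be such that $t_j\le t<t_{j+1}$. For large $k$ we have $1\le j\le m-2$. Any $\sigma$-fields $\cK^k$ with $\cF_{t_j}\subset\cK^k\subset\cA_{j+2}\vee\sigma(U_1',U_2',\dots)$ satisfy
\begin{equation}\label{sand}
\E[\xi|\cK^k]\to\E[\xi|\cF_t]\quad\text{in }L^2,
\end{equation}
because $\|\E[\xi|\cK^k]-\E[\xi|\cF_{t_j}]\|_2\le\|\E[\xi|\cF_{t_{j+2}}]-\E[\xi|\cF_{t_j}]\|_2\to0$. This applies to $\cK^k=\cG_t^k$.

\step3 We claim that
\begin{equation}\label{form}
D_{\G^k}\zeta-Y-\Gamma^{1/2}\eta^k\to0\quad\text{in }\LL^1 .
\end{equation}
Write $\zeta=\zeta_1+\int_0^T\Gamma^{1/2}dB$, where $\zeta_1=y(0)+\int_0^TY\,dw+Q^s(T)$. By \eqref{sand}, Theorem \ref{nec} applies to $\zeta_1$. Since $\Gamma_{Q^s}=0$, the choice $\varphi(s,z)=|z-Y(s)|$ gives $D_{\G^k}\zeta_1\to Y$ in $\LL^1$.

Up to an error that vanishes in $L^2$, the integral $\int_0^T\Gamma^{1/2}dB$ equals
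$$
\sum_{j\ge1}\Lambda^k_j\Delta_jB=\int_0^T\Lambda^k\eta^kdw+\sum_{j\ge1}\Lambda^k_jG_j+\sum_{j\ge1}\Lambda^k_je_j,
$$
where $e_j=\Delta_jB-\int_{I_j}\eta^kdw-G_j$. The operator $D_{\G^k}$ maps the first term to $\Lambda^k\eta^k$. It maps the second to zero. Indeed, $G_j$ is $\cG^k_{t_{j+1}}$-measurable and has mean zero given $\cH_j\vee\sigma(v_j)$, so the $\G^k$-martingale of this term is piecewise constant. For the third term, $e_j$ is $\cA_{j+1}$-measurable, $\E[e_j|\cA_j]=0$ and $\E[|e_j|^2|\cA_j]\le\delta/k$. Its squared $L^2$ norm is therefore at most $\|\Lambda^k\|^2/k$. Finally, $\E\int|(\Lambda^k-\Gamma^{1/2})\eta^k|ds\to0$ by the Cauchy--Schwarz inequality. This proves \eqref{form}.

\step4 We construct, by induction, uniform variables $R_1,\dots,R_m$ such that $R_j$ is independent of $\cC_j=\sigma(w(s),s\le t_j;\,R_1,\dots,R_{j-1})$ and
\begin{equation}\label{incl}
\cH_j\subset\cC_j\vee\sigma(R_j)\subset\cH_j\vee\sigma(U_1',\dots,U_j').
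\end{equation}
Let $V$ be a real variable that generates $\cH_j$, and let $\Psi$ be its conditional distribution function given $\cC_j$. Put $R_j=\Psi(V-)+U_j'(\Psi(V)-\Psi(V-))$. Then $R_j$ is uniform and independent of $\cC_j$, and $V$ is the conditional $R_j$-quantile. This gives \eqref{incl}. The increments of $w$ after $t_j$ are independent of the right side of \eqref{incl}. By induction, $w,R_1,\dots,R_m$ are independent.

Put $\tau=\delta/k$. On each window $[t_j-\tau,t_j]$, $1\le j\le m$, replace the increments of the first coordinate of $w$ by those of the Brownian motion that (F2) builds from them and $R_j$. Leave all other increments unchanged. The pieces are independent, so the result $\beta^k$ is a $d$-dimensional Brownian motion. We have $w=\int H\,d\beta^k$ with a predictable $H=\mathrm{diag}(\pm1,1,\dots,1)$.

Let $\B^k=\{\cB_t^k\}$ be the filtration of $\beta^k$. For $t_j\le t\le t_{j+1}-\tau$ we have $\cB^k_t=\sigma(w(s),s\le t;\,R_1,\dots,R_j)$, and $\cB_T^k=\sigma(w,R_1,\dots,R_m)$. At all these times, \eqref{incl} gives
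$$
\cG^k_t\subset\cB^k_t\subset\cG^k_t\vee\sigma(U_1',U_2',\dots).
$$
So the martingales of $\zeta$ in $\G^k$ and $\B^k$ agree outside the windows, and so do the densities of their covariations with $w$. The windows have total length $T/k$. Therefore
$$
\E\int_0^T|D_{\B^k}\zeta-D_{\G^k}\zeta|\,ds\le2(T/k)^{1/2}\|\zeta\|_2 ,
$$
and \eqref{form} holds for $\B^k$. By \eqref{incl}, \eqref{sand} applies to $\cK^k=\cB^k_t$. Also, $\cB^k_T$ contains $\cF$ and $\sigma(\eta^k)$.

\step5 By (F1), $\cF=\sigma(w,R)$ with $R$ uniform and independent of $w$. Let $\cF^{(k)}$ be generated by $w$ and the first $k$ binary digits of $R$. The remaining digits form a uniform variable $R^{(k)}$, independent of $\cF^{(k)}$, with $\cF=\cF^{(k)}\vee\sigma(R^{(k)})$. By (F1) again, $\cB^k_T=\cF^{(k)}\vee\sigma(\widehat R^{(k)})$ with $\widehat R^{(k)}$ uniform and independent of $\cF^{(k)}$.

Substituting $R^{(k)}$ for $\widehat R^{(k)}$ defines a bijection $\Phi_k$ from the $\cB_T^k$-measurable variables onto the $\cF$-measurable ones. It preserves joint laws and fixes the $\cF^{(k)}$-measurable variables. For $\xi\in L^2(\cF)$ we thus have
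$$
\|\Phi_k^{\pm1}\xi-\xi\|_2\le2\|\xi-\E[\xi|\cF^{(k)}]\|_2\to0,
$$
and the same holds for $\cF$-measurable processes in $\LL^2$.

Let $\F^k$ be the filtration of $\Phi_k\beta^k$. It belongs to $\fF$ and is Brownian. For $t\in\cT$,
$$
\E[\xi|\cF^k_t]=\Phi_k\E[\Phi_k^{-1}\xi|\cB^k_t]\to\E[\xi|\cF_t],
$$
so $\F^k\to\F$. Similarly $D_{\F^k}\zeta=\Phi_kD_{\B^k}\Phi_k^{-1}\zeta$. Hence \eqref{lln} and \eqref{form} hold with $\F^k$ and $\widehat\eta^k=\Phi_k\eta^k$ in place of $\G^k$ and $\eta^k$.

\step6 Apply \eqref{lln} to countably many $\psi$ and $t$. Every subsequence then has a further one along which $\widehat\eta^k(\cdot,\omega)$ generates $\pi_\cdot(\omega)$ for a.e.\ $\omega$. Let $P_\ell$ be the projection onto the ball of radius $\ell$ in $\R^{n\times d}$. By (F3), dominated convergence and \eqref{form}, we obtain \eqref{sufc} for the function $\varphi(s,P_\ell z)$. Replacing it by $\varphi$ changes each side by at most $C/\ell$ in $L^1$, uniformly in $k$, because $|z-P_\ell z|\le|z|^2/\ell$ and the second moments are bounded. Letting $\ell\to\infty$ completes the proof.
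\end{proof}

We close this section with a consequence for the representation property itself. Let $\{\xi_i\}$ be dense in the unit ball of $L^2(\Omega)$. The convergence \eqref{top} is induced by the metric
$$
\varrho(\G,\G')=\sum_i2^{-i}\big\|\E[\xi_i|\cG_\cdot]-\E[\xi_i|\cG'_\cdot]\big\|.
$$

\begin{theorem}\label{generic}
The space $(\fF,\varrho)$ is complete. The filtrations in which every $\xi\in L^2(\Omega)$ has the form $\E\xi+\int_0^TZ\,dw$, with $Z\in\LL^2$ predictable, form a dense $G_\delta$ subset of $\fF$.
\end{theorem}

\begin{proof}
A Cauchy sequence has a subsequence along which $\E[\,\cdot\,|\cG^k_t]$ converges strongly for all $t$ in a set $\cD$ of full measure. The limit is a positive orthogonal projection that preserves constants. It is therefore the conditional expectation on some $\sigma$-field $\cK_t$ \cite[Chapter I]{Ne}. The $\cK_t$ increase with $t$. Each $\cK_t$ contains the past of $w$ and is independent of its future increments, since these properties pass to strong limits. Put $\cG_t=\bigcap_{u\in\cD,\,u>t}\cK_u$ for $t<T$, and $\cG_T=\cF$. Then $\G\in\fF$. By separability, $\cG_t=\cK_t$ for all but countably many $t\in\cD$. So the sequence converges to $\G$.

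Suppose that $\G^k\to\G$. By Lemma \ref{linconv} and \eqref{mean}, with $\G$ as the reference filtration, $D_{\G^k}\xi\to D_\G\xi$ weakly in $\LL^2$. Hence $\G\mapsto\|D_\G\xi\|$ is lower semicontinuous. The set in the statement is the intersection, over $i,l\ge1$, of the open sets $\{\G:\|D_\G\xi_i\|>\|\xi_i-\E\xi_i\|_2-1/l\}$. It contains the Brownian filtrations, which are dense by Theorem \ref{suf}.
\end{proof}

\section{Limits of semilinear BSDEs}

We write
$$
f_\pi(t,u,z,\Lambda)=\int f(t,u,z+\Lambda\eta)\,\pi(d\eta),\qquad F(t,u,z,\Lambda)=\{f_\pi(t,u,z,\Lambda):\pi\in\cV\}.
$$
Since $\int|\Lambda\eta|^2d\pi\le|\Lambda|^2$, the function $f_\pi$ is $K$-Lipschitz in each of $u,z,\Lambda$. It is affine and $W_1$-continuous in $\pi$, so $F$ is convex and compact. By Filippov's measurable selection theorem \cite[Theorem 18.17]{AB}, a triple $(y,Y,Q)$ is a measure-valued solution if and only if
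\begin{equation}\label{inclusion}
(y,Y,Q)=S_\F(y_T,g)\quad\text{for a predictable $g$ with}\quad g\in F(\cdot,y,Y,\Gamma_Q^{1/2})\ \text{ a.e.}
\end{equation}

\begin{theorem}\label{main}
For each $\F$-predictable $\cV$-valued process $\pi$, equation \eqref{mv} has a unique solution. For $y\in\LL^2$, the following are equivalent:
\begin{itemize}
\item[\rm(a)] $y^{\F^k}\to y$ in $\LL^2$ for some sequence $\F^k\to\F$ in $\fF$;
\item[\rm(b)] the same holds for some sequence of Brownian filtrations;
\item[\rm(c)] $y$ is the first component of a measure-valued solution.
\end{itemize}
In case {\rm(c)}, the sequence in {\rm(b)} can be chosen so that also $y^{\F^k}(t)\to y(t)$ in $L^2(\Omega)$ for all $t\in\cT$.
\end{theorem}

\begin{proof}
The first assertion is Lemma \ref{wp} with $h=f_{\pi_t}$. Clearly (b) implies (a). Write $(y^k,Y^k)$ for $(y^{\F^k},Y^{\F^k})$.

\step1 Assume (a). The processes $g^k=f(\cdot,y^k,Y^k)$ are bounded in $\LL^2$. Along a subsequence, $g^k\to\widetilde g$ weakly in $\LL^2$, and $y^k(t)\to y(t)$ in $L^2(\Omega)$ for a.e.\ $t$. For such $t\in\cT$ and any $\xi\in L^2(\Omega;\R^n)$,
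$$
\E\langle\xi,y^k(t)\rangle=\E\Big\langle\E[\xi|\cF^k_t],\,y_T-\int_t^Tg^kds\Big\rangle
\to\E\Big\langle\E[\xi|\cF_t],\,y_T-\int_t^T\widetilde g\,ds\Big\rangle .
$$
Thus $y$ agrees a.e.\ with the first component of $S_\F(y_T,g)$, where $g=\widetilde g^{\,\F}$. Denote this triple by $(y,Y,Q)$.

For $p\in\mathbb Q^n$, apply Theorem \ref{nec} to $x^k=y^k$ and $\varphi_p(s,z)=\langle p,f(s,y(s),z)\rangle$. Since $\|g^k-f(\cdot,y,Y^k)\|\to0$, we get
$$
\E\Big[1_A\int_a^b\langle p,\widetilde g\rangle ds\Big]\le\E\Big[1_A\int_a^b\varphi_p^+(s,Y,\Gamma_Q)\,ds\Big],\qquad\forall\,A\in\cF,\ a<b .
$$
Hence $\langle p,\widetilde g\rangle\le\varphi_p^+(\cdot,Y,\Gamma_Q)$ a.e. The right side agrees a.e.\ with an $\F$-predictable process, so the same inequality holds for $g$. As a function of $p$, the right side is the support function of $F(\cdot,y,Y,\Gamma_Q^{1/2})$. This proves \eqref{inclusion}, and hence (c).

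\step2 Assume (c), and let $g$ be the drift in \eqref{mv}. Put $\zeta=y_T-\int_0^Tg\,ds$. The last two components of $S_\F(\zeta,0)$ are $Y$ and $Q$. Let $\F^k$ be given by Theorem \ref{suf} for $\zeta$ and $\pi$, and put
$$
(x^k,X^k,\cdot)=S_{\F^k}(y_T,g),\qquad r^k=f(\cdot,x^k,X^k)-g .
$$
By Lemma \ref{linconv}, $r^k$ is bounded in $\LL^2$ and $\|f(\cdot,x^k,X^k)-f(\cdot,y,D_{\F^k}\zeta)\|\to0$. Apply \eqref{sufc} to the components of $f(s,y(s),\cdot)$. This gives $\int_0^tr^kds\to0$ in $L^1(\Omega)$. The variables $\int_0^T|r^k|^2ds$ are uniformly integrable by Lemma \ref{linconv}, so the convergence holds in $L^2(\Omega)$. Lemma \ref{osc} now gives $\sup_t\|y^k(t)-x^k(t)\|_2\to0$. Together with Lemma \ref{linconv}, this proves (b) and the last assertion.
\end{proof}

\begin{remark}
In case (b), $Q^{\F^k}=0$, and $y^{\F^k}$ is the strong solution of \cite{PP} for the generator $\E[f|\cF_t^k]$. This generator is $f$ itself when $f$ is deterministic or adapted to $w$. The choice $\pi=\delta_0$ shows that every transposition solution is a limit of strong solutions with the same terminal value and the same Brownian motion.
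\end{remark}

We can now decide when the transposition solution is the only limit.

\begin{theorem}\label{crit}
Let $(y,Y,Q)$ be the solution of \eqref{bsde} in $\F$. The following are equivalent:
\begin{itemize}
\item[\rm(i)] $y^{\F^k}\to y$ in $\LL^2$ for every sequence $\F^k\to\F$ in $\fF$;
\item[\rm(ii)] the same holds for every sequence of Brownian filtrations converging to $\F$;
\item[\rm(iii)] for a.e.\ $(t,\omega)$, the map $\psi(\eta)=f\big(t,y(t),Y(t)+\Gamma_Q(t)^{1/2}\eta\big)$ is affine on $\R^{n\times d}$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (iii), and let $\F^k\to\F$. Put $g=f(\cdot,y,Y)$, and define $x^k,X^k,r^k$ as in Step 2 above. We have $F(\cdot,y,Y,\Gamma_Q^{1/2})=\{g\}$. Apply Theorem \ref{nec} to the components of $\pm f(s,y(s),\cdot)$. With Lemma \ref{linconv}, this gives $\int_0^tr^kds\to0$ in $L^1(\Omega)$. The end of Step 2 then gives (i). Clearly (i) implies (ii).

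Assume (ii), and fix a constant $\pi\in\cV$. By Theorem \ref{main}, the first component of the solution of \eqref{mv} is $y$. The semimartingale and Kunita--Watanabe decompositions of $y$ are unique, so the other components are $Y,Q$, and the two drifts agree. Let $\pi$ run through a countable dense subset of $\cV$. We find that, for a.e.\ $(t,\omega)$,
\begin{equation}\label{jensen}
\int\psi\,d\pi=\psi(0),\qquad\forall\,\pi\in\cV .
\end{equation}
If $\pi_0$ is centered and has finite support, then $(1-\theta)\delta_0+\theta\pi_0\in\cV$ for small $\theta>0$. So \eqref{jensen} holds for $\pi_0$. Let $\bar\eta=\lambda\eta+(1-\lambda)\eta'$ with $0\le\lambda\le1$. Apply \eqref{jensen} to
$$
\tfrac12\big(\lambda\delta_\eta+(1-\lambda)\delta_{\eta'}+\delta_{-\bar\eta}\big)\quad\text{and}\quad\tfrac12\big(\delta_{\bar\eta}+\delta_{-\bar\eta}\big),
$$
and subtract. We obtain $\psi(\bar\eta)=\lambda\psi(\eta)+(1-\lambda)\psi(\eta')$, which is (iii).
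\end{proof}

\begin{corollary}\label{cor}
The map $\G\mapsto y^\G$ is continuous at $\F$ for all data $(y_T,f)$ if and only if every continuous $\F$-martingale orthogonal to $w$ has a quadratic variation that is singular with respect to $dt$.
\end{corollary}

\begin{proof}
Under this condition $\Gamma_Q=0$ for every $Q$, so (iii) holds. If the condition fails, stopping gives a real square integrable martingale $Q$, orthogonal to $w$, with $Q(0)=0$ and $\Gamma_Q\ne0$. Take $y_T=Q(T)$ and $f=-|z|$. The solution is $(Q,0,Q)$, and (iii) fails.
\end{proof}

\begin{remark}
Stability thus holds in the filtration of $w$ and an independent pure jump L\'evy process, although $w$ does not have the representation property there. It also holds in every filtration when $f$ is affine in $Y$, as it is for the first order adjoint equation of the stochastic maximum principle.
\end{remark}

\section{Comparison theorem for limits of solutions}

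In this section $n=1$. Then $F=[f_{\min},f_{\max}]$ is an interval, and its endpoints are $K$-Lipschitz in each of $u,z,\Lambda$. By Lemma \ref{wp}, for $0\le\theta\le1$ the equation
$$
dy=\big(\theta f_{\min}+(1-\theta)f_{\max}\big)\big(t,y,Y,\Gamma_Q^{1/2}\big)dt+Y\,dw+dQ,\qquad y(T)=y_T,
$$
has a unique solution $y_\theta$ in $\F$. Put $\underline y=y_0$ and $\overline y=y_1$.

\begin{theorem}\label{comp}
For every sequence $\F^k\to\F$ in $\fF$ and every $t\in\cT$,
\begin{equation}\label{bounds}
\big\|(y^{\F^k}(t)-\overline y(t))^+\big\|_2+\big\|(\underline y(t)-y^{\F^k}(t))^+\big\|_2\to0 .
\end{equation}
Both $\underline y$ and $\overline y$ are limits of solutions along Brownian filtrations converging to $\F$. The limit points of $\E y^{\F^k}(0)$, over all sequences $\F^k\to\F$, fill exactly the interval $[\E\underline y(0),\E\overline y(0)]$.
\end{theorem}

\begin{proof}
We prove the upper bound; the lower one is symmetric. Let $g$ be the drift of $\overline y$, and put $(x^k,X^k,\cdot)=S_{\F^k}(y_T,g)$ and $r^k=f(\cdot,x^k,X^k)-g$. Apply Theorem \ref{nec} to $\varphi=-f(s,\overline y(s),\cdot)$, for which $\varphi^+=-g$. With Lemma \ref{linconv}, including the uniform integrability, this gives $\|(\int_a^br^kds)^-\|_2\to0$ for all $a<b$. We can therefore choose partitions of $[0,T]$, depending on $k$ and with mesh tending to zero, such that
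$$
\sum_j\Big\|\Big(\int_{I_j}r^kds\Big)^-\Big\|_2\to0 .
$$
Let $c^k$ be, on each $I_j$, the positive part of the average of $r^k$ over $I_j$. Then $c^k\ge0$ and $\|c^k\|\le\|r^k\|$. Since $\int_{I_j}(r^k-c^k)ds=-(\int_{I_j}r^kds)^-$, we have $\|\int_0^t(r^k-c^k)ds\|_2\to0$ for each $t$. Let $\widetilde y^k$ solve \eqref{bsde} in $\F^k$ with generator $f-c^k$. By Lemmas \ref{osc} and \ref{linconv}, $\widetilde y^k(t)\to\overline y(t)$ in $L^2$ for $t\in\cT$.

It remains to see that $y^{\F^k}\le\widetilde y^k$. We use the usual linearization, as in \cite[Theorem 5.1]{LZ}. The difference $\widehat y=\widetilde y^k-y^{\F^k}$ vanishes at $T$ and satisfies
$$
d\widehat y=\big(\alpha\widehat y+\langle\gamma,\widehat Y\rangle-(c^k)^{\F^k}\big)dt+\widehat Y\,dw+d\widehat Q,
$$
with $\F^k$-predictable $\alpha,\gamma$ bounded by $K$. Let $q>0$ solve $dq=-q(\alpha\,dt+\gamma\,dw)$ with $q(0)=1$. Then $q(t)\widehat y(t)=\E[\int_t^Tq\,(c^k)^{\F^k}ds\,|\,\cF^k_t]\ge0$. This proves \eqref{bounds}.

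Each $y_\theta$ satisfies \eqref{inclusion}. By Theorem \ref{main} it is a limit along Brownian filtrations, in $\LL^2$ and at every $t\in\cT$. We have $|\E y^\G(t)-\E y^\G(0)|\le Ct^{1/2}$ uniformly in $\G$. Letting $t\downarrow0$ in $\cT$ shows that every $\E y_\theta(0)$ is a limit of $\E y^{\F^k}(0)$. In the same way, \eqref{bounds} shows that all limit points lie in the stated interval. Finally, $\theta\mapsto\E y_\theta(0)$ is continuous by Lemma \ref{wp}, so it takes every value in that interval.
\end{proof}

\begin{example}\label{ex}
Let $f=-\kappa|z|$ with $\kappa>0$. Then
$$
f_{\max}=-\kappa|z|,\qquad f_{\min}=-\kappa\big(|z|^2+\Lambda^2\big)^{1/2}.
$$
Both bounds follow from Jensen's inequality. The first is attained by $\delta_0$. The second is attained when $z+\Lambda\eta$ takes two opposite values of length $(|z|^2+\Lambda^2)^{1/2}$ and has mean $z$.

Let $\F$ be generated by $w$ and an independent real Brownian motion $B$, and let $y_T=B(T)$. Then $y^\F=\underline y=B$, while $\overline y(t)=B(t)+\kappa(T-t)$. The limits of $\E y^{\F^k}(0)$ fill the interval $[0,\kappa T]$. Here $\E y^\G(0)$ is the value of a control problem, in which one maximizes the expectation of $B(T)$ by giving $w$ a $\G$-adapted drift of size at most $\kappa$. In $\F$ the controller cannot influence $B$. In filtrations arbitrarily close to $\F$, the controller does almost as well as if the drift acted on $B$ directly.
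\end{example}

\begin{remark}\label{rtop}
Suppose that $\cF_0$ is trivial and all $\F$-martingales are continuous, as in Example \ref{ex}. Then \eqref{top} implies that $\E[\xi|\cF^k_t]\to\E[\xi|\cF_t]$ uniformly in $t$, in probability. To see this for bounded $\xi$, apply Doob's $L^4$ inequality on each interval of a fine partition; general $\xi$ follow by approximation. For such $\F$, our notion of convergence is therefore that of \cite{CMS}, which is the one used in \cite{BDM,PPS1,PPS2}.
\end{remark}

\end{document}
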